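# Number of vortices in a rotating Bose-Einstein condensate in a box trap: wall and corner corrections to Feynman's rule

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine analytically the number of vortices in the ground state of a rotating quasi-two-dimensional Bose-Einstein condensate (BEC) in a convex hard-wall box, such as a square or a circle. We use the full Gross-Pitaevskii (GP) energy at strong coupling, up to rotation frequencies at which the centrifugal force reshapes the density. For a box of area $\mathcal A$ and perimeter $\mathcal P$, we prove that Feynman's estimate $\mathcal A\Omega/\pi$ must be reduced by $\mathcal P\sqrt{2\Omega L}/2\pi$, where $L$ is the logarithm of the ratio of the vortex spacing to the coherence length. The next term is $(8\ln2/\pi^2)L$ for a square and $L/3$ for a circle, and it is explicit for every convex polygon. The remainder due to the discreteness of the vortices is $O(\sqrt{\Omega/L}\,\ln L)$. In a square box the vortex region has rounded corners. The complete $n\times n$ arrays seen in simulations at moderate coupling are therefore not ground states when the coupling is strong and the vortices fill the box.

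## 1. Introduction

A rotating BEC carries vorticity in quantized vortices, and large arrays of them have been observed in harmonic traps [1, 2]. In units $\hbar=m=1$ each vortex has circulation $2\pi$. Matching the total circulation to that of a rigid body rotating at angular frequency $\Omega$ gives Feynman's estimate [3] for the number of vortices in an area $\mathcal A$:

$$\mathcal N_F=\mathcal A\Omega/\pi. \tag{1}$$

Optical box traps [4] are the natural setting for a test of (1). Adhikari [5] solved the GP equation numerically in square and circular boxes. In the square he found perfect square arrays when the number of vortices is the square of an integer, and in the circle he found concentric orbits. The agreement with (1) was only qualitative. For example, the square contained 49 vortices where (1) gives 69.

A deficit is expected from the theory of He II. Continuum and point-vortex models of a rotating bucket predict a vortex-free strip along the wall [6–8]. These models take the form of the vortices for granted and ignore compressibility.

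Rigorous work has concentrated on the bulk. Serfaty [9] obtained a limiting free-boundary problem for a rotating superfluid. For superconductors, Sandier and Serfaty [10] compared the vorticity, in a global weak norm, with the solution of an obstacle problem of the type used below. For the GP energy in a disc, Correggi and Yngvason [11] and Correggi, Pinsker, Rougerie and Yngvason [12] proved Feynman's density with a relative error $o(1)$, which does not resolve the wall. More recently, the triangular lattice was shown to minimize the renormalized Coulomb energy [13], and bulk crystallization with a correction to the bulk density was proved for a harmonic trap near its critical frequency [14]. To our knowledge, no boundary correction to (1) has been derived from the GP energy.

In this paper we derive the perimeter and corner corrections. The method is to insert a vortex-antivortex pair into the ground state. This cannot lower the energy, and the resulting inequality bounds the stream function at every point. The maximum principle then determines the flow near the wall. The idea of testing minimality with a single charge goes back to an argument of Lieb for Coulomb gases; see [15].

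In Sec. 2 we present the model. In Sec. 3 we state and prove the results and compare them with the vortex numbers of [5]. Sec. 4 contains a summary and the limitations of the results.

## 2. Mean-field model for a rotating quasi-2D BEC in a convex box

The box $\mathcal D$ is a fixed bounded open convex set containing the origin, about which it rotates. Its area is $\mathcal A$, its perimeter is $\mathcal P$, and $d(x)$ is the distance from $x$ to the wall. A ground state is any minimizer of

$$\int_{\mathcal D}\Big[\tfrac12|\nabla\psi|^2-\Omega\,\bar\psi\, l_z\psi+\tfrac g2|\psi|^4\Big],\qquad \psi\in H^1_0(\mathcal D),\quad \int|\psi|^2=1,$$

where $l_z$ is the angular momentum operator. We introduce

$$\varepsilon=\sqrt{\frac{\mathcal A}{2g}},\qquad \ell=\frac1{\sqrt{2\Omega}},\qquad L=\ln\frac\ell\varepsilon=\frac12\ln\frac{g}{\mathcal A\Omega},\qquad \delta=\ell\sqrt L. \tag{2}$$

Here $\varepsilon$ is the coherence length and $\ell$ is the scale of the vortex spacing. The length $\delta$ will be the width of the vortex-free strip.

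Put $u=\sqrt{\mathcal A}\,\psi$, $\rho=|u|^2$, $B=2\Omega=\ell^{-2}$ and $\nabla_A=\nabla-i\Omega x^\perp$, where $x^\perp=(-x_2,x_1)$. The GP equation is

$$-\nabla_A^2u=\varepsilon^{-2}(\sigma-\rho)u,\qquad \sigma=\lambda+\varepsilon^2\Omega^2|x|^2, \tag{3}$$

with a Lagrange multiplier $\lambda$. At fixed norm, $u$ minimizes

$$\mathcal G[u]=\int_{\mathcal D}\Big[\tfrac12|\nabla_Au|^2+\frac{(\sigma-|u|^2)^2}{4\varepsilon^2}\Big].$$

The Thomas-Fermi profile $\sigma_{TF}$ is $\sigma$ with the constant $\lambda$ chosen so that $\int(\sigma_{TF})_+=\mathcal A$. We let $\varepsilon\to0$ and assume, for fixed $\omega,c_0>0$, that

$$1\le\Omega\le\omega/\varepsilon,\qquad \sigma_{TF}\ge c_0\ \text{ on }\partial\mathcal D. \tag{4}$$

The second condition says that the condensate touches the whole wall; a central hole is allowed. For a centered circle it holds automatically. For a centered square of side $2R$ it holds when $\Omega^2$ is at most a fixed fraction of $12g/[(3\pi-8)R^4]$.

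Constants $c,C$ and error terms depend only on $\mathcal D,\omega,c_0$. By (4), $L$ is comparable to $|\ln\varepsilon|$, and

$$|\nabla\sigma|+|\nabla^2\sigma|\le C(\varepsilon\Omega)^2\le C\varepsilon^{2/3}\ell^{-4/3}. \tag{5}$$

Thus $\sigma$ and $\sigma_{TF}$ change by only $O(L\varepsilon^{1/2})$ over a distance $L\ell$. In particular, the set $\mathcal D_0=\{x\in\mathcal D:\sigma_{TF}\ge c_0/2\}$ contains the layer $d\le10\delta$.

The current $j=\mathrm{Im}(\bar u\nabla_Au)$ is divergence-free and vanishes at the wall. Hence $j=\nabla^\perp h$ for a stream function $h$ that vanishes outside $\mathcal D$. Where $u\ne0$, the gradient of the phase is $\Omega x^\perp+j/\rho$. Therefore

$$\operatorname{div}\frac{\nabla h}{\rho}=-B,\qquad 2\pi\deg(u,\Gamma)=B\,|\mathrm{int}\,\Gamma|+\oint_\Gamma\frac{\partial_nh}{\rho}, \tag{6}$$

for any simple closed curve $\Gamma$ that avoids the zeros of $u$.

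We shall compare $h$ with the solution $W\ge0$ of the obstacle problem [16]

$$\Delta W=B\,\mathbf 1_{\{W>0\}}\ \text{ in }\mathcal D,\qquad W=L/2\ \text{ on }\partial\mathcal D.$$

Write $\Sigma=\{W=0\}$ and $F_*=L/2-W$. The comparison principle gives

$$\tfrac B2(\delta-d)_+^2\le W\le\tfrac L2,\qquad W=0\ \text{ for }d\ge\sqrt2\,\delta,\qquad|\nabla W|\le B\delta. \tag{7}$$

For these three statements one compares $W$, respectively, with half-plane solutions and a constant, with $B|x-x_0|^2/4$, and with its own translates.

## 3. Analytical Results

### 3.1 Number of vortices

Let $\delta'$ be the smaller of $\delta$ and the inradius of the box. Let $\mathcal N$ be the winding number of $\psi$ along the curve $d=\delta'/2$.

**Theorem 1.** *Assume (4). For small $\varepsilon$, every ground state has the following properties.*

*(i) Every zero $a\in\mathcal D_0$ with $d(a)\ge\varepsilon L^C$ is a simple vortex of degree $+1$ and satisfies $W(a)\le C\ln L$. In particular, $d(a)\ge\delta-C\ell\sqrt{\ln L}$.*

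*(ii) Every disc of radius $C\ell\sqrt{\ln L}$ contained in $\Sigma\cap\{d\le3\delta\}$ contains a vortex.*

*(iii) The number $\mathcal N$ is well defined, and*

$$\mathcal N=\frac\Omega\pi|\Sigma|+O\big((1+\delta^{-1})\ln L\big). \tag{8}$$

When $\mathcal D_0=\mathcal D$, part (i) shows that $\mathcal N$ is simply the number of vortices. Otherwise it also includes the circulation around the central low-density region.

**Theorem 2.** *Assume also that $\delta\le\delta_0$, a small constant. Then*

$$\boxed{\ \mathcal N=\frac{\mathcal A\Omega}{\pi}-\frac{\mathcal P}{2\pi}\sqrt{2\Omega L}+\kappa L+O\Big(\sqrt{\Omega/L}\,\ln L+e(\delta)L\Big).\ } \tag{9}$$

*For any convex box this holds with $\kappa=0$ and $e=1$. For a circle it holds with $\kappa=1/3$ and $e=\delta$. For a convex polygon with interior angles $\theta_k$ it holds with $e=\exp(-c/\delta)$ and*

$$\kappa=-\frac1{\pi^2}\sum_k\Big[\gamma+\frac{\Gamma'(\theta_k/\pi)}{\Gamma(\theta_k/\pi)}\Big], \tag{10}$$

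*where $\gamma$ is Euler's constant. A square has $\kappa=8\ln2/\pi^2$.*

The perimeter term dominates the remainder throughout the range $\Omega\gg L$ allowed by (4). The term $\kappa L$ dominates it for $L\ll\Omega\ll L^3/(\ln L)^2$.

**Corollary.** *In a square box, under the assumptions of Theorem 2, the vortices do not form a complete array of rows and columns parallel to the walls, whatever the spacings.*

### 3.2 A pointwise bound on the stream function

We begin with three elementary bounds. Multiplying (3) by $\bar u$, and bounding the minimum energy with a fixed trial function, gives $\lambda\le C$.

Next fix $\eta>0$. Choose a smooth function $S\ge\eta/2$, with bounded derivatives, such that $s_+\le S(s)\le s_++\eta$ and $S(s)=s$ for $s\ge\eta$. Equation (3) implies $\Delta\rho\ge2\varepsilon^{-2}\rho(\rho-\sigma)$. Evaluating this at a positive maximum of $\rho-S(\sigma)$ gives $\rho\le S(\sigma)+C_\eta\varepsilon^2$. Integration, with $\eta$ arbitrary, then gives $\sigma\ge\sigma_{TF}-o(1)$.

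From now on we work within distance $L\ell$ of $\mathcal D_0$, where $c_0/4\le\sigma\le C$. For such a point $a$ and every $x\in\mathcal D$,

$$\rho(x)\le\sigma(a)+C|x-a|+C\varepsilon^2. \tag{11}$$

Finally, $-\Delta|u|\le C\varepsilon^{-2}$. A quadratic barrier in a strip of width $\varepsilon$ along a supporting line gives $|u|\le Cd/\varepsilon$. Interior estimates on discs of radius $\min(\varepsilon,d)/2$ now give

$$|\nabla_Au|+|\nabla\rho|+|\nabla h|\le C/\varepsilon. \tag{12}$$

The normalization constraint has little effect on local changes of $u$. Let $\tilde u\in H_0^1$ satisfy $|\tilde u|\le C$ and $m=\int\big||\tilde u|^2-\rho\big|\le\mathcal A/2$. Then

$$\mathcal G[u]\le\mathcal G[\tilde u]+Cm^2/\varepsilon^2. \tag{13}$$

To see this, choose $\tau=O(m)$ so that $\sqrt{1+\tau}\,\tilde u$ has the correct norm, and put $I[u]=\int|u|^4/4\varepsilon^2$. By (3), the quadratic part of $\mathcal G[u]$ equals $-2I[u]$. Hence

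$$0\le\mathcal G[\sqrt{1+\tau}\,\tilde u]-\mathcal G[u]=(1+\tau)(\mathcal G[\tilde u]-\mathcal G[u])+\tau(I[\tilde u]-I[u])+\tau^2I[\tilde u],$$

and the last two terms are $O(m^2/\varepsilon^2)$.

**Lemma 1.** *The function $F=h/\sigma$ satisfies*

$$|F(a)|\le\tfrac12\ln\big(2+d(a)/\varepsilon\big)+C, \tag{14}$$

$$|F(a)-F(b)|\le\ln\big(2+|a-b|/\varepsilon\big)+C\qquad(|a-b|\le L\ell). \tag{15}$$

*Proof.* Let $v$ be a Lipschitz function and $J=\mathrm{Im}(\bar v\nabla v)$. Testing (3) with $(|v|^2-1)\bar u$ gives the identity of Lassoued and Mironescu [17],

$$\mathcal G[uv]-\mathcal G[u]=\int\Big[\tfrac12\rho|\nabla v|^2-h\operatorname{curl}J+\frac{\rho^2(1-|v|^2)^2}{4\varepsilon^2}\Big].$$

Let $D=|a-b|\ge4\varepsilon$; shorter distances are covered by (12). In complex notation take

$$v(x)=V\Big(\frac{x-a}\varepsilon\Big)\overline{V\Big(\frac{x-b}\varepsilon\Big)},\qquad V(z)=\frac z{\max(1,|z|)}.$$

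The potential term is $O(1)$. The function $\operatorname{curl}J$ is $O(\varepsilon^{-2})$ and is supported in the two cores, over which it integrates to $2\pi$ and $-2\pi$. By (12), the middle term is $-2\pi[h(a)-h(b)]+O(1)$.

Outside the cores, $|\nabla v|=D/(|x-a||x-b|)$. By (11), the disc of radius $D/2$ about $a$ contributes at most $\pi\sigma(a)\ln(D/\varepsilon)+C$ to the first term, and likewise for $b$. The rest of the plane contributes $O(1)$.

Applying (13) to $uv$ and $u\bar v$, for which $m=O(\varepsilon^2)$, gives

$$|h(a)-h(b)|\le\tfrac12[\sigma(a)+\sigma(b)]\ln(D/\varepsilon)+C.$$

Now let $b$ be the mirror image of $a$ in the nearest point of the wall. By convexity the disc about $b$ lies outside $\mathcal D$, so $h(b)=0$ and the term $\sigma(b)$ is absent. This proves (14). For two points in the box, (15) follows because $|h|\le CL$ and $\sigma(a)-\sigma(b)=O(L\varepsilon^{1/2})$. ∎

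### 3.3 The flow around a vortex

We use the following theorem of Shafrir, Sandier and Mironescu [18–20]. Suppose that a solution of $-\Delta U=(1-|U|^2)U$ in the plane minimizes the Ginzburg-Landau energy under all compactly supported perturbations. Then it is either a constant of modulus one, or a radial vortex of degree $\pm1$ up to a translation and a constant phase. The radial vortex has exactly one zero, which is nondegenerate.

Take points $x_n$ with $d(x_n)/\varepsilon\to\infty$. Remove the constant vector potential $\Omega x_n^\perp$ by a gauge transformation, divide $u$ by $\sqrt{\sigma(x_n)}$, and rescale lengths by $\varepsilon/\sqrt{\sigma(x_n)}$. By elliptic estimates a subsequence converges in $C^1_{\rm loc}$ to an entire solution. By (13), with $m=O(\varepsilon^2)$, the limit is minimizing.

Let $Z$ be the zero set of $u$ in $\mathcal D$, and define

$$t(x)=\min\{\ell,d(x),\operatorname{dist}(x,Z)\},\qquad \ell_x=\min\{\ell,d(x)\},\qquad r_a=\min\{\ell_a,\operatorname{dist}(a,Z\setminus\{a\})\}.$$

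Nondegenerate zeros persist, and stay isolated, under $C^1$ convergence. Arguing by contradiction, we obtain for each $\eta>0$ a constant $\Lambda$ such that, for small $\varepsilon$:

- $|\rho/\sigma-1|\le\eta$ wherever $t\ge\Lambda\varepsilon$.
- Each zero with $d(a)\ge\Lambda\varepsilon$ is simple, has degree $q_a=\pm1$, and has $r_a\ge\varepsilon$. Moreover, $r_a/\varepsilon\to\infty$ along any sequence with $d(a)/\varepsilon\to\infty$.

We fix $\eta$ small and enlarge $\Lambda$ when necessary.

**Lemma 2.** *Wherever $t\ge\Lambda\varepsilon$,*

$$\Big|\nabla F-\frac{\nabla h}\rho\Big|\le C\varepsilon^{1/2}t^{-3/2},\qquad|\Delta F+B|\le C\varepsilon^{1/2}t^{-5/2}. \tag{16}$$

*Proof.* On the disc of radius $t/2$ about $x$, the coefficient in (6) is within a relative error $2\eta$ of a constant. Also, $h$ oscillates there by at most $C\ln(t/\varepsilon)$, and $Bt^2\le1$. For small $\eta$, Meyers' estimate [21] gives an interior $W^{1,16}$ bound, and hence a $C^{7/8}$ bound. The oscillation of $h$ within distance $\varepsilon$ of $x$ is therefore at most $C(\varepsilon/t)^{7/8}\ln(t/\varepsilon)$. Schauder's estimate at scale $\varepsilon$, which applies by (12), yields

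$$|\nabla h|\le C\varepsilon^{-1}(\varepsilon/t)^{5/6}.$$

By (3), the function $f=\sqrt\sigma-\sqrt\rho$ satisfies

$$-\Delta f+\varepsilon^{-2}\sqrt\rho\,(\sqrt\sigma+\sqrt\rho)f=\rho^{-3/2}|\nabla h|^2-\Delta\sqrt\sigma.$$

The zeroth-order coefficient is at least $c\varepsilon^{-2}$. The maximum principle on the same disc gives $|f|\le C(\varepsilon/t)^{5/3}+Ce^{-ct/\varepsilon}$. An interior estimate at scale $\varepsilon$ then gives

$$|\rho-\sigma|+\varepsilon|\nabla f|\le C(\varepsilon/t)^{5/3}.$$

Insert these bounds, together with (5) and $|h|\le CL$, into

$$\nabla F-\frac{\nabla h}{\rho}=\Big(\frac1\sigma-\frac1\rho\Big)\nabla h+h\nabla\frac1\sigma,$$

$$\Delta F+B=B\Big(1-\frac\rho\sigma\Big)+\Big(\frac{\nabla\rho}{\rho\sigma}-\frac{2\nabla\sigma}{\sigma^2}\Big)\cdot\nabla h+h\Delta\frac1\sigma.$$

Since $t\le\ell\le1$, each term obeys (16). ∎

**Lemma 3.** *Let $a$ be a zero with $d(a)\ge\Lambda\varepsilon$. Then*

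$$F(x)=F(a)+q_a\ln\big(2+|x-a|/\varepsilon\big)+O(1)\qquad(|x-a|\le r_a/4). \tag{17}$$

*Moreover, $r_a\ge c\ell_a$. If $d(a)\ge\delta$, then $q_a=+1$.*

*Proof.* For $s=|x-a|\le4\Lambda\varepsilon$, (17) follows from (12). For $\Lambda\varepsilon\le s\le r_a/2$ we have $t=s$. By (6) and (16), the circular mean of $F$ has derivative

$$q_a/s-Bs/2+O(\varepsilon^{1/2}s^{-3/2}).$$

Integration shows that (17) holds for this mean. By (15), the function

$$H(x)=\ln(|x-a|/\varepsilon)+C-q_a[F(x)-F(a)]$$

is nonnegative for $\varepsilon\le s\le L\ell$. In the range $\Lambda\varepsilon\le s\le r_a/2$ its circular means are bounded and $|\Delta H|\le C/s^2$. Harnack's inequality on dyadic annuli gives $H\le C$, which is (17).

Suppose that $r_a/\ell_a\to0$ along a sequence, and put $k=(\ell_a/r_a)^{1/2}$. We use a doubling argument as in [22]. If a zero $a'$ within distance $kr_a$ of $a$ has $r_{a'}<r_a/2$, replace $a$ by $a'$ and repeat with the same $k$. The total displacement is $o(\ell_a)$, and the process stops because $r_{a'}\ge\varepsilon$.

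In the variable $y=(x-a)/r_a$, the zeros in $|y|\le k$ are now at least $1/2$ apart. Along a subsequence they converge to a discrete set $Z_\infty$, which contains $0$ and a point $y_1$ with $|y_1|=1$.

The function $H$ is bounded on $|y|=1/4$. By (16), $\Delta_yH=q_aBr_a^2+o(1)$ locally uniformly off $Z_\infty$, and $Br_a^2\to0$. By Harnack's inequality, a subsequence of $H$ converges in $C^1_{\rm loc}$ to a nonnegative harmonic function on $\mathbb R^2\setminus Z_\infty$.

A nonnegative superharmonic function extends across isolated points, and on the whole plane it must be constant. The limit is therefore constant. But by (6) and (16), its flux around $y_1$ is $\pm2\pi$. This contradiction proves $r_a\ge c\ell_a$.

Finally, suppose that $q_a=-1$ and $d(a)\ge\delta=\ell\sqrt L$ along a sequence. Now $r_a$ is comparable to $\ell$. The same rescaling gives a nonnegative function whose Laplacian is a negative constant off a discrete set. This is impossible for the same reason. ∎

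### 3.4 The flow near the wall

Put $d_-=\varepsilon L^6$. Around each zero with $d_-/2\le d(a)\le8\delta$, take the open disc $D_a$ of radius $s_a=\ell_a/L$. Let $\mathcal U$ be the layer $d_-\le d\le7\delta$ with these discs removed.

**Lemma 4.** *On $\mathcal U\cap\{d\le3\delta\}$ we have $|F-F_*|\le C\ln L$.*

*Proof.* For $d_-/2\le d\le8\delta$, (14) gives

$$|F(x)|\le\tfrac12\ln(\ell_x/\varepsilon)+C\ln L. \tag{18}$$

Using this at $x=a$ in (17), we obtain

$$q_aF\ge\tfrac12\ln(\ell_a/\varepsilon)-C\ln L\qquad\text{on }\partial D_a. \tag{19}$$

By (7), $F_*\le\min\{L/2,\sqrt L\,d/\ell\}$. Treating the cases $d\le\ell/L$ and $d\ge\ell/L$ separately gives

$$0\le F_*(x)\le\tfrac12\ln(\ell_x/\varepsilon)+\ln L. \tag{20}$$

Define $p=(d_-/d)^{1/2}$ and $\beta=\frac B4(d-3\delta)_+^2$. Since the box is convex, $d$ is concave. Hence, in the sense of distributions,

$$\Delta p\ge\tfrac34d_-^{1/2}d^{-5/2},\qquad\Delta\beta\le\tfrac B2\mathbf 1_{\{d>3\delta\}}.$$

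On $\mathcal U$ we have $t(x)\ge\ell_x/2L$, so (16) gives $|\Delta F+B|\le\Delta p+B/2L$. Consider

$$\Phi_+=F+p-(1+L^{-1})F_*,\qquad\Phi_-=F-p+\beta-(1-L^{-1})F_*.$$

In the interior of $\mathcal U$, the function $\Phi_+$ is strictly subharmonic where $W>0$, and $\Phi_-$ is strictly superharmonic everywhere.

We also need the behavior on the circles. Suppose that $\partial D_a$ contains a point with $2d_-\le d\le6\delta$. By Lemma 3, for any fixed $\Theta>1$ the concentric circle of radius $\Theta s_a$ lies in $\mathcal U$. On passing to that circle, $q_aF$ increases by at least $\ln\Theta-C$, while $p$, $\beta$ and $F_*$ change by at most $1$. Fix $\Theta$ large. It follows that at such a point $\Phi_+$ cannot attain its maximum if $q_a=+1$, and $\Phi_-$ cannot attain its minimum if $q_a=-1$.

The maximum of $\Phi_+$ on $\mathcal U$ is therefore attained in one of three places:

- Where $d\le2d_-$. There $F\le C\ln L$ by (18).
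- Where $W=0$, which includes $d\ge2\delta$. There $F\le F_*+C\ln L$ by (18).
- On a circle with $q_a=-1$. There $F\le C\ln L$ by (19).

Thus $\Phi_+\le C\ln L$.

The minimum of $\Phi_-$ is also attained in one of three places:

- Where $d\le2d_-$. There $|F|+F_*\le C\ln L$.
- Where $d\ge6\delta$. There $\beta\ge9L/4$, so $\Phi_->0$ by (18).
- On a circle with $q_a=+1$. There $F\ge F_*-C\ln L$ by (19) and (20).

Thus $\Phi_-\ge-C\ln L$. Since $p\le1$, $F_*\le L/2$, and $\beta=0$ for $d\le3\delta$, the lemma follows. ∎

*Proof of Theorem 1.* (i) For $d(a)\ge2\delta$, use (7) and Lemma 3. For $2d_-\le d(a)\le2\delta$, Lemma 4 and (19) give

$$q_aF_*(a)\ge\tfrac12\ln(\ell_a/\varepsilon)-C\ln L.$$

If $\varepsilon L^{C'}\le d(a)\le\ell/L$ with $C'$ large, the right side exceeds $1$, whereas $|F_*(a)|\le1$. So there is no zero in this range. If $d(a)\ge\ell/L$, the right side is at least $L/2-C\ln L$. Hence $q_a=+1$ and $W(a)\le C\ln L$. The bound on $d(a)$ follows from (7).

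(ii) Suppose that a disc of radius $2r\ge2\ell$ in $\Sigma\cap\{d\le3\delta\}$ contains no zero. On the concentric disc of radius $r$ we have $\Delta F\le-B/2$ and $F=L/2+O(\ln L)$. The value at the center exceeds the boundary mean by at least $Br^2/8$. Hence $r\le C\ell\sqrt{\ln L}$.

(iii) Choose a smooth cutoff $\chi$ with $\chi=0$ for $d\le\delta'/4$ and $\chi=1$ for $d\ge\delta'/2$, such that $|\nabla\chi|\le C/\delta'$ and $|\Delta\chi|\le C/\delta'^2$. The transition layer has area $O(\delta')$. By (i) it contains no zero, and $t\ge c\ell$ there. Equation (6) and the equation for $W$ give

$$2\pi\mathcal N=B\int\chi-\int\nabla\chi\cdot\frac{\nabla h}\rho,\qquad B|\Sigma|=B\int\chi-\int\nabla\chi\cdot\nabla F_*.$$

Subtracting and using (16), we find

$$2\pi\mathcal N-B|\Sigma|=\int(F-F_*)\Delta\chi+O(\varepsilon^{1/2}\ell^{-3/2}).$$

By Lemma 4 the integral is $O(\ln L/\delta')$. The last term is $O(e^{-L/2}/\ell)$, which is smaller. This proves (8). ∎

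### 3.5 Square, polygonal and circular boxes

To prove Theorem 2 it remains to compute $|\Sigma|$. We use $\Omega\delta^2=L/2$ throughout.

For a general convex box, (7) and the divergence theorem give $|\{W>0\}|\le\delta\mathcal P$. The set $\{d>s\}$ contains a copy of $\mathcal D$ scaled by $1-Cs$, so its perimeter is at least $(1-Cs)\mathcal P$. Hence $|\{W>0\}|\ge|\{d<\delta\}|\ge\delta\mathcal P-C\delta^2$. Together with (8), this proves the first case.

**A single corner.** Measure lengths in units of $\delta$ and put $w=W/L$. In the wedge $0<\arg z<\theta=\pi\alpha$, with $z=x_1+ix_2$ and $0<\alpha<1$, we seek $w\ge0$ with $\Delta w=\mathbf 1_{\{w>0\}}$ and $w=1/2$ on the walls. Crowdy [23] solved this free-boundary problem for layers of uniform vorticity, using the method of Polubarinova-Kochina; see also [24]. We verify a form of the solution from which the area can be computed.

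Let $P=P_{\alpha-1}$ and $Q=Q_{\alpha-1}$ be the Legendre functions. The following facts are standard [25].

- $P(\zeta)={}_2F_1(1-\alpha,\alpha;1;(1-\zeta)/2)$. It decreases from $\infty$ to $1$ on $(-1,1]$, is positive on $(1,\infty)$, and tends to zero at infinity.
- $Q$ decreases from $\infty$ to $0$ on $(1,\infty)$. For $|\zeta|>1$, $\zeta^\alpha Q(\zeta)$ is a real power series in $\zeta^{-2}$.
- $\mathrm{Im}\,Q(\xi-i0)=\frac\pi2P(\xi)$ for $-1<\xi<1$.
- $PQ'-P'Q=Q_0'$, where $Q_0=\frac12\ln\frac{\zeta+1}{\zeta-1}$.
- $Q-Q_0\to-\gamma-\Gamma'(\alpha)/\Gamma(\alpha)$ as $\zeta\to1$.

On the lower half-plane set $z=\frac2\pi Q(\zeta)$. The reflection $\zeta\mapsto-\bar\zeta$ corresponds to reflection in the bisector of the wedge. The rays $\zeta>1$ and $\zeta<-1$ map onto the two walls. The interval $(-1,1)$ maps onto the simple curve $\mathcal C$ whose distances from the two walls are

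$$\big(P(\xi),\,P(-\xi)\big),\qquad-1<\xi<1. \tag{21}$$

Near $\zeta=\pm1$ the map is logarithmic. The argument principle, applied with small half-discs about $\pm1$ removed, shows that it is a conformal bijection onto the region $\mathcal S$ between the walls and $\mathcal C$.

On $\mathcal S$ define

$$w=\tfrac12x_2^2-\mathrm{Im}\int P\,dz,\qquad\text{so that}\qquad\nabla w=(-\mathrm{Im}\,P,\ x_2-\mathrm{Re}\,P).$$

Then $\Delta w=1$. By (21), $\nabla w=0$ on $\mathcal C$, and we fix the integration constant so that $w=0$ there. Uniqueness for the Cauchy problem makes $w$ symmetric about the bisector.

On the wall $x_2=0$ we have $\nabla w=(0,-P)$, so $w$ is constant there. Far from the vertex $P\to1$, which shows that this constant is $\int_0^1(1-x_2)\,dx_2=1/2$.

It remains to check positivity. The gradient is bounded for $\mathrm{Re}\,\zeta\ge0$, and hence everywhere by symmetry. The harmonic function $\partial_1w$ vanishes on $\mathcal C$ and on the first wall, and equals $-P(|\zeta|)\sin\theta<0$ on the second. It is therefore negative in $\mathcal S$. By symmetry $w$ also decreases in the direction of the second wall, and hence in the direction of the bisector. Every ray in that direction from a point of $\mathcal S$ meets $\mathcal C$, so $w>0$ in $\mathcal S$. Extended by zero, $w$ solves the wedge problem.

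The flux density through the wall is $P$. Since $x_1=-\frac1\pi\ln(\zeta-1)+O(1)$, it satisfies $P-1=O(e^{-\pi x_1})$. The excess flux through the two walls is

$$2\int_0^\infty(P-1)\,dx_1=\frac4\pi\int_1^\infty P'Q\,d\zeta=\frac2\pi\big[PQ-Q_0\big]_1^\infty=\frac2\pi\Big[\gamma+\frac{\Gamma'(\alpha)}{\Gamma(\alpha)}\Big]. \tag{22}$$

The first step is an integration by parts, and the second uses the Wronskian.

**Polygons.** Consider a point on a half-side adjacent to a given vertex. In the scaled variables, the polygon and the wedge at that vertex coincide within distance $c/\delta$ of this point.

The absolute difference of the two solutions, extended by zero outside the domain, is subharmonic there. It is at most $1/2$, and it vanishes where $d\ge\sqrt2$. A disc of radius $4$ centered in its support has a fixed fraction of its area outside the domain. Iterating the mean-value inequality shows that the difference is $O(e^{-c/\delta})$ near the point.

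The difference is harmonic where $d<1$ and vanishes on the wall. A half-disc barrier therefore gives the same bound for its normal derivative. The area of $\{w>0\}$ equals the total flux through the wall, so (22) gives, in the original units,

$$|\Sigma|=\mathcal A-\delta\mathcal P+2\pi\kappa\,\delta^2+O(e^{-c/\delta}),$$

with $\kappa$ as in (10). Together with (8), this proves (9) for polygons. For a right angle, $\gamma+\Gamma'(1/2)/\Gamma(1/2)=-2\ln2$.

**Circle.** In a circle of radius $R$, the set $\Sigma$ is a disc of radius $R_*$. Outside it,

$$W=B\Big[\tfrac14(r^2-R_*^2)-\tfrac12R_*^2\ln(r/R_*)\Big].$$

The condition $W(R)=L/2$ gives $R-R_*=\delta+\delta^2/6R+O(\delta^3)$. Hence

$$\Omega R_*^2=\Omega R^2-R\sqrt{2\Omega L}+L/3+O(\delta L).$$

This completes the proof of Theorem 2. ∎

As a check, (10) for a regular polygon tends to $1/3$ as the number of sides increases.

*Proof of the Corollary.* For a right angle, (21) is the curve

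$$(x_1,x_2)=\frac{2\delta}\pi\big(K(m),\,K(1-m)\big),\qquad0<m<1, \tag{23}$$

where $K(m)$ is the complete elliptic integral with parameter $m$. On this curve $\max(x_1,x_2)\ge2\delta K(1/2)/\pi>1.125\,\delta$. By comparison with the wedge solution, $W\ge cL$ on the corner square $[0,1.1\delta]^2$. By Theorem 1(i), this square contains no vortex.

Near the midpoint of a side, the mean-value argument above gives $w=\frac12(1-d/\delta)_+^2+O(e^{-c/\delta})$. If $w\le r^2/4$ on a disc of scaled radius $r$, comparison with a paraboloid shows that $w$ vanishes at its center. Thus, for small $\delta_0$, the points near a midpoint with $1.01\delta\le d\le1.1\delta$ belong to $\Sigma$. By Theorem 1(ii), there is a vortex within $1.1\delta$ of each wall.

A complete array would then have a column within $1.1\delta$ of one wall and a row within $1.1\delta$ of an adjacent wall. They would meet at a vortex in the corner square, which is impossible. ∎

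### 3.6 Comparison with published vortex numbers

The table evaluates the three explicit terms of (9) for the parameters of [5], namely $g=5000$ with a square of side 16 or a circle of radius 8. These terms do not depend on the unit of length, and nothing is fitted. The last row quotes figures 1, 2 and 5 of [5].

| | Square | | | | | | | Circle | | | |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\Omega$ | 0.05 | 0.10 | 0.20 | 0.32 | 0.45 | 0.65 | 0.85 | 0.29 | 0.43 | 0.77 | 0.99 |
| Feynman (1) | 4.1 | 8.1 | 16.3 | 26.1 | 36.7 | 53.0 | 69.3 | 18.6 | 27.5 | 49.3 | 63.4 |
| Eq. (9) | 0.2 | 2.2 | 7.8 | 15.5 | 24.5 | 38.8 | 53.5 | 10.2 | 17.6 | 36.8 | 49.6 |
| Ref. [5] | 1 | 4 | 9 | 16 | 25 | 36 | 49 | 13 | 19 | 37 | 53 |

Here $L$ is at most 3, and the circular wall in [5] has finite height. The table is therefore an illustration, not a test of the asymptotic error bound. Even so, (9) accounts for most of the departure from Feynman's estimate.

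## 4. Summary and Discussion

We have derived the wall corrections to Feynman's rule from the GP energy, without assuming a lattice or a point-vortex model. In every convex box, the ground state has a vortex-free strip of width $\sqrt{L/2\Omega}$ to leading order. For $\Omega\gg L$ this strip removes $\mathcal P\sqrt{2\Omega L}/2\pi$ vortices. This confirms the picture proposed for helium [6, 7] and extends it to a compressible condensate whose density varies strongly across the box. Each corner of a polygon adds the explicit term in (10).

In a square, the edge of the vortex region follows the curve (23) at each corner, which excludes complete square arrays at strong coupling. This does not contradict the simulations of [5]. By (22), the area lost to rounding at one corner would hold

$$\Big(1-\frac{4\ln2}\pi\Big)\frac L{2\pi}\approx0.019\,L$$

vortices, far fewer than one at the parameters used there.

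The results concern global minimizers in the limit of strong coupling, and the constants in the error terms have not been computed. We have not determined the local lattice structure, or excluded zeros within $\varepsilon L^C$ of the wall. For $\Omega\gtrsim L^3/(\ln L)^2$, the term $\kappa L$ lies within the remainder of (9), although the perimeter term and the rounding of the corners remain established.

Multiplying $\varepsilon$ by a constant in the definition of $L$ changes the perimeter term by an amount of order $\sqrt{\Omega/L}$. The remainder in (9) is within a factor $\ln L$ of this scale. We expect that going below it will require the energy of the vortex core and the structure of the outermost rows.
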